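\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{tabularx}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage}

\newcommand{\Order}{\mathrm{O}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Greedy}{\textsc{Greedy}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{On the Limits of Greedy for Edge-Weighted Online Matching\\ in Random Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For edge-weighted online bipartite matching with free disposal, the \Greedy{} algorithm is
$\frac12$-competitive when the vertices arrive in adversarial order, and $(1-\frac1e)$-competitive when they
are drawn independently from a distribution. Is a uniformly random arrival order enough for $1-\frac1e$?
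It is enough in unweighted graphs. With edge weights, the ratio was only known to lie between
$0.51$~\cite{kmz18} and $1-\frac1e\approx 0.632$.

We show that the answer is no. However ties are broken, the competitive ratio of \Greedy{} in random order
is at most $\frac{11}{18}\approx 0.611$. This holds even if every edge weight is arbitrarily close to $0$ or to $1$.

We also show that the classical guarantee for unweighted graphs depends on the tie-breaking rule. A deterministic
rule that uses the past arrivals, but not the order of the future ones, can lower the ratio to $\frac{7}{12}$.
\end{abstract}

\section{Introduction}

\paragraph*{Edge-Weighted Online Matching}
Let $G=(U,V,E)$ be a bipartite graph with positive edge weights $w$. The vertices of $U$ are known in advance.
The vertices of $V$ arrive one by one with their edges, and each must immediately be assigned to a neighbour or discarded.
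In the \emph{free disposal} model of Feldman et al.~\cite{fkmmp09}, an offline vertex may receive several online
vertices, but only its heaviest assigned edge counts. We write $\ALG$ for the total weight obtained and $\OPT$ for the
weight of a maximum-weight matching. An algorithm is $\rho$-competitive if $\Exp[\ALG]\ge\rho\cdot\OPT$ on every instance.
The problem, also called Display Ads, is the case of online submodular welfare maximization in which all bidders are unit-demand.

The simplest algorithm is \Greedy, which assigns each vertex so that the objective increases as much as possible.
In adversarial order its ratio is $\frac12$~\cite{lln06}. Fahrbach et al.~\cite{fhtz22} were the first to beat
$\frac12$, with a randomized algorithm. After further work~\cite{bc21,hpyz26}, Farhadi and
Hajiaghayi~\cite{fh26} reached $0.6$.

\paragraph*{Random Arrivals}
\Greedy{} does better when the input is random, and the same constant appears in several settings.
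In unweighted graphs with a uniformly random arrival order, it is $(1-\frac1e)$-competitive if ties are broken by a fixed
ranking of $U$. This is the theorem of Karp, Vazirani and Vazirani~\cite{kvv90} with the two sides exchanged
(see also~\cite{bm08}), and their triangular graph shows that it is tight. Goel and Mehta~\cite{gm08} extended the guarantee
to AdWords with small bids. For i.i.d.\ arrivals, \Greedy{} is $(1-\frac1e)$-competitive for AdWords with arbitrary
bids~\cite{djsw19}. Kapralov, Post and Vondr\'ak~\cite{kpv13} proved the same for all valuations with diminishing returns,
which include edge-weighted matching.

\paragraph*{The Question and Earlier Bounds}
We ask whether \Greedy{} is $(1-\frac1e)$-competitive for edge-weighted matching in random order.
Korula, Mirrokni and Zadimoghaddam~\cite{kmz18} proved that its ratio is at least $0.51$ for this problem and at least
$0.505$ for submodular welfare. Buchbinder et al.~\cite{bffg20} raised the second bound to $0.5096$. They also showed that
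\Greedy{} falls below $1-\frac1e$ for the more general problem of maximizing a monotone submodular function over a partition matroid.
That does not give a bound for matching, where, to our knowledge, the triangular graph was the worst instance known.

For tie-breaking in unweighted graphs, the closest work is by Eden, Feige and Feldman~\cite{eff22}. In our terms, they show that
a ranking chosen after seeing the \emph{entire} random arrival order can lower the ratio to $\frac12+o(1)$.

\paragraph*{Our Results}
We answer the question in the negative:
\begin{enumerate}
\item For edge-weighted matching with free disposal in random order, the competitive ratio of \Greedy{} is at most
$\frac{11}{18}$, under every tie-breaking rule (Theorem~\ref{thm:main}).
\end{enumerate}
Random order is therefore strictly worse than i.i.d.\ arrivals for \Greedy, already for unit-demand bidders.
We do not determine the exact ratio, which lies in $[0.51,\frac{11}{18}]$.

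The proofs of the bound $1-\frac1e$ in random order rest on a monotonicity property: removing an online vertex can only leave more
offline vertices free~\cite{gm08,bm08}. Our instances violate it systematically. Many offline vertices are taken if their
partner in the optimal matching is still to come, and are left free if it has already arrived. We first obtain this behaviour in
unweighted graphs, by building it into the tie-breaking rule.

\begin{definition}[History-dependent tie-breaking]
A \emph{history-dependent rule} for an unweighted graph $G$ matches every arriving vertex that has a free neighbour.
The choice of the neighbour may depend on $G$ and on the arrivals so far.
\end{definition}

\begin{enumerate}
\setcounter{enumi}{1}
\item There are unweighted graphs and deterministic history-dependent rules whose ratio in random order is at most
$\frac{7}{12}+\eps$, for every $\eps>0$ (Theorem~\ref{thm:ties}).
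\end{enumerate}
In the weighted problem we have no control over ties. Instead, we add online vertices whose edges have negligible weight.
\Greedy{} assigns them in such a way that one offline vertex becomes slightly less attractive when another has been taken.
The main difficulty is to make this work at a prescribed moment, although these vertices also arrive at random times.
Table~\ref{tab:results} lists the resulting bounds.

\begin{table}[ht]
\small
\begin{center}
\begin{tabularx}{\textwidth}{|lllX|}
\hline
Weighted graphs & Arrivals & Ratio of \Greedy & Reference\\
\hline
any tie-breaking & i.i.d. & $\ge 1-\frac1e$ & Kapralov et al.~\cite{kpv13}\\
any tie-breaking & random order & $\le \frac{11}{18}$ & Theorem~\ref{thm:main}\\
any tie-breaking & random order & $\ge 0.51$ & Korula et al.~\cite{kmz18}\\
any tie-breaking & adversarial & $\frac12$ & Lehmann et al.~\cite{lln06}\\
\hline
Unweighted graphs & Arrivals & Ratio of \Greedy & Reference\\
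\hline
fixed ranking & random order & $1-\frac1e$ & Karp et al.~\cite{kvv90}, Goel and Mehta~\cite{gm08}\\
worst history-dependent rule & random order & $\le\frac{7}{12}$ & Theorem~\ref{thm:ties}\\
\hline
\end{tabularx}
\caption{Bounds on the competitive ratio of \Greedy.\label{tab:results}}
\end{center}
\end{table}

\paragraph*{Outline}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:ties} treats unweighted graphs.
Section~\ref{sec:light} builds two devices from edges of negligible weight. Section~\ref{sec:main} uses them to prove the bound $\frac{11}{18}$.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Prices and Gains}
The \emph{price} of $u\in U$ is the largest weight assigned to it so far, and is $0$ initially. Prices never decrease, and
$\ALG$ is the sum of the final prices. The \emph{gain} of an arriving vertex $v$ on a neighbour $u$ is $w(u,v)$ minus the price of $u$.
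\Greedy{} assigns $v$ to a neighbour of largest gain if that gain is positive, and discards $v$ otherwise.

\paragraph*{Arrival Times and Slots}
We generate the random order by giving the online vertices independent uniform arrival times in $[0,1]$.
For a small $h>0$, let $t_k=kh$. The interval $I_k=(t_{k-1},t_k]$ is called \emph{slot}~$k$.

\paragraph*{Concentration}
Our instances have a size parameter $n$, which tends to infinity while $h$ and the other structural parameters stay fixed.
An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$. By Chebyshev's inequality, a sum of linearly many
independent indicator variables is w.h.p.\ within $h^2n$ of its mean. We apply this to a number of sums that does not depend on $n$,
so all the estimates hold together. Set sizes are rounded down to integers, and the rounding errors are absorbed in terms $\Order(h^2n)$.
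The notation $\Order(\cdot)$ hides absolute constants only.

\section{A $\frac{7}{12}$ Upper Bound for History-Dependent Tie-Breaking}\label{sec:ties}

Our graph has nested neighbourhoods, like the triangular graph of~\cite{kvv90}. It also contains offline vertices that are
only taken from partners who have not yet arrived.

\paragraph*{Construction}
The polynomials
\[
f(t)=4-5t+2t^2,\qquad g(t)=1+t+t^2,\qquad R(t)=5-5t+2t^2-t^3
\]
are positive on $[0,1]$, where they satisfy
\begin{equation}\label{eq:poly}
R(t)=1+\int_t^1(f+g),\qquad (1-t)g(t)\le 1,\qquad f(t)+(1-t)g(t)=R(t).
\end{equation}
Fix $\delta>0$, and let $h=1/m$ for an integer $m$ that is large in terms of $\delta$. For $1\le k\le m$, take online sets
$A_k,B_k$ and offline sets $X_k,Y_k$. Take also an online set $C$ and an offline set $D$. The sizes are
\[
|A_k|=|X_k|=n\int_{I_k}f,\qquad |B_k|=|Y_k|=n\int_{I_k}g,\qquad |C|=|D|=(1+\delta)n .
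\]
Perfect matchings join $A_k$ to $X_k$, $B_k$ to $Y_k$, and $C$ to $D$. The two ends of a matching edge are \emph{partners}.
In addition, every vertex of $A_k\cup B_k$ is adjacent to all of $X_1,\dots,X_{k-1}$, and every vertex of $C$ is adjacent to
all the sets $X_k$ and $Y_k$.

\paragraph*{The Tie-Breaking Rule}
A vertex of $Y_k$ is \emph{live} if it is free and its partner has not arrived. A vertex of $A_k\cup B_k$ takes a free
vertex of $X_j$ with $j<k$ as small as possible. If there is none, it takes its partner, provided the partner is free.
A vertex of $C$ takes a vertex from the first non-empty set in the list
\[
\text{live part of }Y_1,\quad \text{free part of }X_1,\quad \text{live part of }Y_2,\quad \text{free part of }X_2,\quad\dots,
\]
and takes its partner if all these sets are empty. Remaining ties are broken by a fixed order.

\begin{lemma}\label{lem:ties}
W.h.p., for every $k$, at time $t_k$ the set $X_k$ has no free vertex and $Y_k$ has no live vertex.
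\end{lemma}
\begin{proof}
We use induction on $k$. All counts hold w.h.p.\ up to $\Order(h^2n)$, which is much smaller than $\delta hn$.
At the start of slot $k$, at most $(1-t_k)g(t_k)hn\le hn$ vertices of $Y_k$ are live. If one is still live at the end of the slot,
then each of the $(1+\delta)hn$ arrivals from $C$ in the slot took one of them. This is impossible.

Suppose that $X_k$ has a free vertex at the end of the slot. Then every arrival in the slot from $C$ or from
$\bigcup_{j>k}(A_j\cup B_j)$ took a free vertex of $X_k$ or a live vertex of $Y_k$. By~\eqref{eq:poly}, there are
$(R(t_k)+\delta)hn$ such arrivals and at most $R(t_k)hn$ such vertices, again a contradiction.
\end{proof}

\begin{theorem}\label{thm:ties}
For every $\eps>0$, there are an unweighted graph and a deterministic history-dependent rule with
$\Exp[\ALG]\le(\frac{7}{12}+\eps)\OPT$ in random order.
\end{theorem}
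\begin{proof}
By Lemma~\ref{lem:ties}, w.h.p.\ every vertex of $A_k\cup B_k$ that arrives after $t_k$ finds all its neighbours matched.
Since $f(t)+g(t)=5-4t+3t^2$, w.h.p.
\[
\ALG\le\Big(1+\delta+\int_0^1 t\,(5-4t+3t^2)\,dt+\Order(h)\Big)n=\Big(\frac{35}{12}+\delta+\Order(h)\Big)n .
\]
The perfect matching has $(5+\delta)n-\Order(m)$ edges. As $\ALG\le\OPT$ always holds, the theorem follows by taking $\delta$ and $h$ small and $n$ large.
\end{proof}

\section{Timers and Detectors}\label{sec:light}

We now turn to weighted graphs. For a small $\gamma\in(0,\frac14)$, every edge will be either \emph{heavy}, with weight in
$[1,1+\gamma]$, or \emph{light}, with weight at most $2\gamma$. An offline vertex is \emph{full} if its price is at least $1$,
that is, if it has received a heavy edge. Throughout, $\delta\in(0,\frac1{100})$ is fixed.

\subsection{Timers}
A timer neutralizes a group of online vertices until a chosen time.

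\begin{definition}[Timer]
Let $Q$ be a set of online vertices whose edges have weight at most $\gamma$, and let $0\le\sigma\le 1-\delta h$.
A \emph{timer for $Q$ set to $\sigma$} consists of $\lfloor(\sigma+\delta h/2)|Q|\rfloor$ new offline vertices, each joined to
all of $Q$ by edges of weight $2\gamma$. It is \emph{accurate} if every vertex of $Q$ that arrives by time $\sigma$ is assigned
to the timer, and all vertices of the timer have price $2\gamma$ by time $\sigma+\delta h$.
\end{definition}

\begin{lemma}\label{lem:timer}
The probability that a timer is accurate tends to $1$ as $|Q|\to\infty$.
\end{lemma}
\begin{proof}
An unused timer vertex offers gain $2\gamma$, a used one offers gain $0$, and every other neighbour offers at most $\gamma$.
The first $\lfloor(\sigma+\delta h/2)|Q|\rfloor$ arrivals from $Q$ therefore go to distinct timer vertices. The arrival time of the
last of them converges in probability to $\sigma+\delta h/2$.
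\end{proof}

\subsection{Detectors}
A detector should raise the price of a vertex $y$ shortly before time $s$ if another vertex $x$ is full, and leave it unchanged
otherwise. A single online vertex with light edges to $x$ and $y$, which prefers $x$, would do this, but it is unlikely to arrive at the
right moment. Many copies behind a timer do not work either, since the first copy takes $x$ and sends the second one to $y$.

We therefore use many types of copies. Each type is unlikely to appear between the expiry of its timer and time $s$, and much less
likely to appear twice. Types that are released later have larger weights, so they are not blocked by earlier types.

Choose an integer $N$ so large that, with $\lambda=N^{-3/4}$,
\begin{equation}\label{eq:N}
\lambda+N\lambda^2+e^{-N\lambda}\le\delta/2 .
\end{equation}
Let $\eta_i=\lambda N^{-i}$ for $1\le i\le N$, and let $\eta_{N+1}=0$. Note that $\eta_1\le\delta$. From now on, $h$ is so small that
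\begin{equation}\label{eq:h}
2hN^{N+1}\le\delta/2 .
\end{equation}

\begin{definition}[Detector]
Let $x,y\in U$, $s\in[\delta,1-h]$ and $0<\mu\le\gamma/(2N)$. A \emph{detector} with input $x$, output $y$, time $s$ and strength
$\mu$ has, for every $1\le i\le N$, a set of $N^i$ online vertices called \emph{probes of type $i$}. Such a probe has an edge of weight
$2i\mu$ to $x$ and an edge of weight $\mu$ to $y$, and it is attached to a timer set to $s-\eta_i$. The vertex $x$ has no other light edges.

A probe of type $i$ is \emph{active} if it arrives in $(s-\eta_i,s+h]$. The detector is \emph{sound} if
\begin{itemize}
\item[(i)] every active probe of type $i$ arrives in $(s-\eta_i+\delta h,\;s-\eta_{i+1})$,
\item[(ii)] no type has two active probes, and
\item[(iii)] some probe is active.
\end{itemize}
\end{definition}

Different detectors may share timers. Soundness depends only on the arrival times of a detector's own probes, so different detectors are sound independently.

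\begin{lemma}\label{lem:detector}
A detector is sound with probability at least $1-\delta$. If it is sound and its timers are accurate, then:
\begin{enumerate}
\item If $x$ is full at time $s-\delta$, then $y$ has price at least $\mu$ at time $s$.
\item If $x$ is not full at time $s+h$, then no probe is assigned to $y$ up to time $s+h$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition (i) fails with probability at most
\[
\sum_{i=1}^N N^i(\delta h+\eta_{i+1}+h)\le\lambda+2hN^{N+1}.
\]
If (i) holds and (ii) fails, then two probes of some type $i$ arrive in $(s-\eta_i,s]$. This has probability at most
$\sum_i(N^i\eta_i)^2=N\lambda^2$. Condition (iii) fails with probability at most $\prod_i(1-\eta_i)^{N^i}\le e^{-N\lambda}$.
By \eqref{eq:N} and \eqref{eq:h}, these bounds add up to at most $\delta$.

Now let the detector be sound and its timers accurate. A probe that arrives by time $s+h$ and is not active goes to its timer.
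The active probes arrive during $(s-\delta,s)$, in strictly increasing order of type, and each has gain $0$ on its timer.

For Item~1, take any active probe. Its gain on $x$ is negative, so it is assigned to $y$ unless the price of $y$ is already at least $\mu$.
For Item~2, an active probe of type $i$ finds $x$ at price at most $2(i-1)\mu$. Its gain is at least $2\mu$ on $x$ and at most $\mu$ on $y$, so it is assigned to $x$.
\end{proof}

\section{An $\frac{11}{18}$ Upper Bound for \Greedy}\label{sec:main}

\subsection{The Instance}

\paragraph*{Idea}
A detector sees only whether an offline vertex is full. To make the arrival of an online vertex $b$ visible, we give $b$ a first
choice $x$ of its own, which is the partner of another online vertex $a$. The partner $y$ of $b$ is the output of a detector with input $x$.
Other online vertices sweep through these gadgets and fill $x$ and $y$. They skip $y$ if $b$ has already arrived, and so the sweep reaches
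later gadgets sooner.

\paragraph*{Parameters}
Given $\delta$, choose $N$ as in \eqref{eq:N}. Let $q=\frac12+\delta$ and $h=(1-q^2)/m$. The integer $m$ is so large that \eqref{eq:h}
holds and all terms $\Order(h)$ below are much smaller than $\delta$. Put
\[
r_k=\sqrt{1-t_k}\qquad(0\le k\le m),
\]
so that $r_0=1$ and $r_m=q$. Choose an integer $K$ with $(1-\delta h)^K\le\delta$, and then let $n$ be large. These parameters determine the graph.

The weights depend on one more parameter $\beta>0$. For $1\le k\le m$, let
\[
\gamma=5(m+1)\beta,\qquad \omega_k=1+5(m+1-k)\beta,\qquad \ell_k=(3N)^{k-m}\beta,\qquad \mu_k=\frac{\ell_k}{2N}.
\]
We choose $\beta$ last, so small that $2\gamma\le\delta$ and $2\gamma|U|\le\delta n$. We will use that
\begin{equation}\label{eq:scales}
\ell_k\le\beta\qquad\text{and}\qquad \mu_{k+2}=\tfrac92N\ell_k>3\ell_k .
\end{equation}

\paragraph*{Heavy Edges}
A \emph{gadget} has online vertices $a,b$ and offline vertices $x,y$, with
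\[
w(x,a)=1,\qquad w(y,b)=1,\qquad w(x,b)=1+2\beta .
\]
For $1\le k\le m$, \emph{batch} $k$ consists of $(r_{k-1}-r_k)n$ gadgets. Their vertices form the sets $A_k,B_k,X_k,Y_k$.
We write $A=\bigcup_kA_k$, and let $Y_j=\emptyset$ for $j>m$. Every vertex of $A_k$ is also joined to every vertex of $X_j$, for all $j<k$, by an edge of weight $\omega_j$.

There is an online set $C$ of size $(\frac12+8\delta)n$. Each of its vertices has a private offline neighbour, joined to it by an edge of weight $1$.
For $1\le k\le m$ there is an offline set $Z_k$ of size $hn$, which will absorb the arrivals from $C$ that are not needed in slot $k$. We define
\[
W_k=Y_{k+2}\cup Z_k,\qquad S_k=W_k\cup X_k,\qquad W_0=\emptyset,
\]
and call $S_k$ \emph{stage} $k$. Every $c\in C$ is joined to all vertices of all stages, with
\[
w(u,c)=\begin{cases}
\omega_k+3\ell_k & \text{if } u\in Y_{k+2},\\
\omega_k+2\ell_k & \text{if } u\in X_k,\\
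\omega_k & \text{if } u\in Z_k .
\end{cases}
\]
All these weights lie in $[1,1+\gamma)$. The edges of weight exactly $1$ form a matching. Hence, for large $n$,
\begin{equation}\label{eq:opt}
\OPT\ge\Big(\frac12+8\delta+2(1-q)\Big)n-\Order(m)\ge\frac32\,n .
\end{equation}

\paragraph*{Light Edges}
For every $k\le m-2$ with $t_{k-1}\ge\delta$, each gadget of batch $k+2$ receives a detector with input $x$, output $y$, time $t_{k-1}$
and strength $\mu_{k+2}$. Probes of the same type and batch share one timer.

For $1\le k\le m$, each vertex $u\in W_k$ receives $K$ online vertices of its own, called \emph{closers}. They are joined to $u$ by edges of weight $\gamma$.
All closers of $W_k$ share one timer, which is set to $t_k$.

\subsection{Analysis}

\paragraph*{The Choices of \Greedy}
A vertex of a stage is \emph{open} if its price is at most $\beta$. Probes raise the prices in $X_k\cup Y_k$ to at most $\ell_k\le\beta$.
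A stage vertex that is not open therefore has price at least $\gamma$. A vertex of $X_k$ has no closers, so it is either full or open with price at most $\ell_k$.

\begin{lemma}\label{lem:choices}
Under every tie-breaking rule, the following hold.
\begin{enumerate}
\item Once the vertex $b$ of a gadget has arrived, the vertex $x$ of that gadget is full.
\item If $a\in A_k$ arrives while some $X_j$ with $j<k$ has an open vertex, then $a$ takes an open vertex of the first such set.
\item If $c\in C$ arrives while some stage has an open vertex, then $c$ takes an open vertex of the first such stage.
Within stage $k$, it strictly prefers, in this order: vertices of $Y_{k+2}$ of price $0$, open vertices of $X_k$, open vertices of $Z_k$,
and open vertices of $Y_{k+2}$ of positive price.
\end{enumerate}
\end{lemma}
\begin{proof}
If $x$ is not full, then $b$ has gain at least $1+\beta$ on $x$ and at most $1$ on $y$. This proves Item~1.

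The gain of $a$ on an open vertex of $X_j$, $j<k$, lies in $[\omega_j-\beta,\omega_j+3\beta]$. So does the gain of $c$ on an open vertex of $S_j$.
These intervals are disjoint, decrease with $j$, and lie above $1$. All other gains of $a$ and $c$ are at most $1$.
This proves Item~2 and the first part of Item~3.

Within stage $k$, the gains of $c$ on the four kinds of vertices are, respectively, $\omega_k+3\ell_k$, a value in $[\omega_k+\ell_k,\omega_k+2\ell_k]$,
$\omega_k$, and $\omega_k+3\ell_k-\mu_{k+2}$. The last is smaller than $\omega_k$ by \eqref{eq:scales}.
\end{proof}

\paragraph*{Typical Arrival Times}
The next lemma collects everything we need about the random order. The rest of the analysis is deterministic.

\begin{lemma}\label{lem:typical}
W.h.p., all timers are accurate and the following counts hold for every $1\le k\le m$, each up to an additive $\Order(h^2n)$.
\begin{enumerate}
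\item[(E1)] In slot $k$, $(\frac12+8\delta)hn$ vertices of $C$ arrive. At most $2\delta hn$ of them arrive by time $t_{k-1}+2\delta h$.
\item[(E2)] In slot $k$, $(r_k-q)hn$ vertices of $\bigcup_{j>k}A_j$ arrive.
\item[(E3)] Let $k\le j\le\min\{k+2,m\}$ and $t\in\{t_{k-1},t_k\}$. Then $\frac12r_khn$ vertices of $B_j$ arrive after time $t$.
At most $\delta hn$ vertices of $B_j$ arrive in $(t-\delta,t]$.
\item[(E4)] At most $\delta hn$ gadgets of batch $k$ have a detector that is not sound.
\item[(E5)] At most $2\delta hn$ vertices of $W_k$ are open at time $t_k+2\delta h$.
\item[(E6)] By time $t_k$, $2t_k(r_{k-1}-r_k)n$ vertices of $A_k\cup B_k$ arrive.
\end{enumerate}
\end{lemma}
\begin{proof}
The number of timers does not depend on $n$, and each serves linearly many vertices. So Lemma~\ref{lem:timer} applies to all of them together.
For the counts it suffices to compute expectations. Since all $r_j$ lie in $[\frac12,1]$,
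\[
r_{j-1}-r_j=\frac{h}{r_{j-1}+r_j}\le h,\qquad\text{and}\qquad r_{j-1}-r_j=\frac{h}{2r_k}+\Order(h^2)\quad\text{for }k\le j\le k+2 .
\]
Together with $1-t=r_k^2+\Order(h)$, this gives (E3). Items (E1), (E2) and (E6) follow from the set sizes, and (E4) follows from Lemma~\ref{lem:detector}.

For (E5), note that $|W_k|\le2hn$. Suppose that the timer is accurate and a closer of $u\in W_k$ arrives in $(t_k+\delta h,t_k+2\delta h]$.
After that arrival, $u$ has price at least $\gamma$. Independently for each $u$, no closer arrives in this interval with probability $(1-\delta h)^K\le\delta$.
\end{proof}

\paragraph*{Progress of the Sweep}
We bound the speed of the sweep from both sides. It must finish stage $k$ within slot $k$. It must also leave $X_{k+2}$ alone during that slot,
since otherwise the detectors would report arrivals that have not happened.

\begin{lemma}\label{lem:sweep}
Suppose that the conclusion of Lemma~\ref{lem:typical} holds. Then, for every $1\le k\le m$:
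\begin{enumerate}
\item[(a)] Up to time $t_k$, no vertex of $C$ is assigned to a stage $S_j$ with $j>k$, and no vertex of $A$ is assigned to a set $X_j$ with $j>k+1$.
\item[(b)] At time $t_k$, the set $W_{k-1}$ has no open vertex, and every vertex of $Y_{k+2}$ has positive price.
\item[(c)] At time $t_k$, every vertex of $X_k$ is full.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume the statements for all smaller indices. For $k=1$ we only use that nothing has been assigned at time $0$.
By the induction hypothesis, during slot $k$ all open vertices of the stages before $k$ lie in $W_{k-1}$.
We omit the errors $\Order(h^2n)$, because each comparison below has a margin of at least $\delta hn$.

\begin{itemize}
\item \textit{Proof of (a).}
No vertex of $C$ is assigned to $Z_k$ before slot $k$, and the closers of $Z_k$ go to their timer up to time $t_k$.
By (E1), fewer than $|Z_k|=hn$ vertices of $C$ arrive in the slot. Hence $Z_k$ has an open vertex throughout the slot.
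By Lemma~\ref{lem:choices}, every arrival from $C$ in the slot goes to $W_{k-1}\cup S_k$.

For the claim about $A$ we may assume $k<m$. By (E3), there are $\frac12r_khn$ vertices of $X_{k+1}$ whose vertex $b$ arrives after $t_k$.
By induction and the previous paragraph, up to time $t_k$ they can only be filled by vertices of $\bigcup_{j>k}A_j$ that arrive in slot $k$.
By (E2), the number of these arrivals is
\[
(r_k-q)hn\le\big(\tfrac12r_k-\delta\big)hn .
\]
So $X_{k+1}$ has an open vertex throughout the slot. By Lemma~\ref{lem:choices}, no vertex of $A$ goes to a later set $X_j$.

\item \textit{Proof of (b).}
We bound the number $M$ of arrivals from $C$ in slot $k$ that take a vertex of $W_{k-1}$ or a vertex of $Y_{k+2}$ of price $0$.
By (E1), at most $2\delta hn$ of them go to $W_{k-1}$ by time $t_{k-1}+2\delta h$. By (E5), at most $2\delta hn$ go there afterwards.

Next, consider a gadget of batch $k+2$ whose vertex $b$ arrives by time $t_{k-1}-\delta$. Then $t_{k-1}\ge\delta$, so the gadget has a detector,
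and its vertex $x$ is full at time $t_{k-1}-\delta$. If the detector is sound, then $y$ has positive price at time $t_{k-1}$, by Lemma~\ref{lem:detector}.
By (E3) and (E4), at most $(\frac12r_k+2\delta)hn$ vertices of $Y_{k+2}$ therefore have price $0$ at the start of the slot. Altogether,
\begin{equation}\label{eq:M}
M\le\big(\tfrac12r_k+6\delta\big)hn .
\end{equation}
If (b) failed, then by Lemma~\ref{lem:choices} all $(\frac12+8\delta)hn$ arrivals from $C$ in the slot would be counted by $M$.
As $r_k\le1$, this contradicts \eqref{eq:M}.

\item \textit{Proof of (c).}
Suppose that $X_k$ has an open vertex at time $t_k$. By Lemma~\ref{lem:choices}, every arrival from $\bigcup_{j>k}A_j$ in the slot fills an open vertex of $X_k$.
So does every arrival from $C$ that is not counted by $M$. By (E1), (E2) and \eqref{eq:M}, the number of these arrivals is at least
\[
\Big((r_k-q)+\big(\tfrac12+8\delta\big)-\big(\tfrac12r_k+6\delta\big)\Big)hn=\big(\tfrac12r_k+\delta\big)hn .
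\]
But a vertex of $X_k$ is open at time $t_{k-1}$ only if its vertex $b$ has not yet arrived. By (E3), there are at most $\frac12r_khn$ such vertices, a contradiction.\qedhere
\end{itemize}
\end{proof}

It remains to count the online vertices that arrive before the sweep has passed them.

\begin{theorem}\label{thm:main}
For every $\eps>0$, there is an instance of edge-weighted online bipartite matching with free disposal, with all weights in
$(0,\eps]\cup[1,1+\eps]$, on which \Greedy{} satisfies
\[
\Exp[\ALG]\le\Big(\frac{11}{18}+\eps\Big)\OPT
\]
in random order, under every tie-breaking rule.
\end{theorem}
\begin{proof}
Take the instance above with $\delta\le\eps/9$, and suppose that the conclusion of Lemma~\ref{lem:typical} holds.
Consider a gadget $(a,b,x,y)$ of batch $j$.

If $a$ arrives after $t_j$, then all its neighbours are full, by Lemma~\ref{lem:sweep}(c).

Suppose that $b$ arrives after $t_j$, that $j\ge3$, and that the gadget has a sound detector or no detector.
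By Lemma~\ref{lem:sweep}(a), $x$ is not full at time $t_{j-2}$. By Lemma~\ref{lem:detector}, no probe has been assigned to $y$ by then.
No closer has been assigned to $y\in W_{j-2}$ either, since their timer is set to $t_{j-2}$.
Yet $y$ has positive price at time $t_{j-2}$, by Lemma~\ref{lem:sweep}(b). Hence $y$ is full. Since $x$ is full at time $t_j$,
both neighbours of $b$ are full when it arrives.

An offline vertex becomes full only when it receives a heavy edge, and each online vertex fills at most one offline vertex.
By the above, a vertex that does so belongs to one of three groups.
\begin{itemize}
\item \textit{The vertices of $C$.} There are $(\frac12+8\delta)n$ of them.
\item \textit{The vertices of $A_j\cup B_j$ that arrive by time $t_j$, for some $j$.}
We have $t_j\le1-r^2+h$ for $r\in[r_j,r_{j-1}]$. By (E6), their number is therefore at most
\[
\Big(2\int_{1/2}^1(1-r^2)\,dr+\Order(h)\Big)n=\Big(\frac5{12}+\Order(h)\Big)n .
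\]
\item \textit{The vertices $b$ of batches $1$ and $2$, and of gadgets with a detector that is not sound.}
By (E4), there are at most $(\delta+\Order(h))n$ of them.
\end{itemize}
So at most $(\frac{11}{12}+10\delta)n$ offline vertices are full at the end. A full vertex has price at most $1+\gamma$,
and any other has price at most $2\gamma$. With \eqref{eq:opt}, we obtain that w.h.p.
\[
\ALG\le\Big(\frac{11}{12}+10\delta\Big)n+2\gamma|U|\le\Big(\frac{11}{12}+11\delta\Big)n\le\Big(\frac{11}{18}+8\delta\Big)\OPT .
\]
The bound on the failure probability depends neither on $\beta$ nor on the tie-breaking rule, and it is below $\delta$ for large $n$.
Since $\ALG\le\OPT$ always holds, $\Exp[\ALG]\le(\frac{11}{18}+9\delta)\OPT$.
\end{proof}

\end{document}
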